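\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\xor}{\mathrel{{\oplus}{=}}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Asymptotically Optimal Quantum Combinational Logic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, with the leading constants, how many gates and layers a quantum computer needs to evaluate an arbitrary logic function of $n$ bits. With $H$, $T$ and C-NOT gates on $w$ qubits, where $n+1\le w\le 2^{cn}$, the optimal size is asymptotic to $2^n/\log_2 w$ and the optimal depth to $2^{n+1}/(w\log_2 w)$. The optimal order of the depth is obtained for every $w$, which removes the logarithmic gap in the best known trade-off. With generalized Toffoli gates and no ancilla, the optimal count is asymptotic to $2^n/n$, to $2^n/(n\log_2 3)$ if NOT gates are free, and to $4\cdot 2^n/n^2$ if C-NOT gates are also free. We also show that $(2+o(1))2^n/n$ groups always suffice on a Karnaugh map.
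\end{abstract}
\maketitle

\section{Introduction}
Quantum search and table lookup call a classical function as a subroutine, and this subroutine has to be written in basic gates before the algorithm can run. Lee, Chung, Kim and Lee \cite{Lee} did so with NOT and generalized Toffoli gates and no ancilla. They start from one gate per minterm and apply three rules on a Karnaugh map (K-map). Rule I merges two gates that differ in one literal, Rule II merges two gates that differ in two literals at the price of two C-NOT gates, and Rule III inserts any minterm gate twice. They give no bound on the length of the result.

Orders of growth have since been found. Rules I and III produce exclusive-or sums of products, whose worst-case length is $\Theta(2^n/n)$ \cite{Kirichenko,Cooper,Bashov}. Rule II leads to sums of products of affine functions, for which $O(2^n/n^2)$ terms suffice \cite{Selezneva}. Reversible circuits of gates with at most two controls are studied in Refs.~\cite{Shende,Zakablukov,Wu}. The strongest result we know for a finite gate set is that of Nie and Zi \cite{NieZi}. With $1\le m=O(2^n/n)$ ancillas they obtain size $O(2^n/\log(n+m))$ and depth $O(2^n/(n+m))$. Their lower bound on the depth is smaller by a factor $\log(n+m)$. For classical circuits even the leading constant has long been known \cite{Shannon,Lupanov}, but we know of no such result for the quantum circuits above.

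In this work we add three rules to those of Ref.~\cite{Lee}. They close the gap in the depth, and they give the exact leading constants of size and depth, both for elementary gates and for the gates of Ref.~\cite{Lee}. We then return to K-maps and bound what can be achieved with them.

\section{Binary Functions and Circuit Costs}
The $f$-controlled-NOT gate of $f:\{0,1\}^n\to\{0,1\}$ is
\begin{equation}
U_f\ket{x}\ket{y}=\ket{x}\ket{y\oplus f(x)}.
\end{equation}
A circuit for $U_f$ must be exact. It may use $m$ ancillas, which start and end in $\ket0$, so it has $w=n+1+m$ qubits. Any qubits may interact. The size is the number of gates, and the depth is the number of layers of gates on disjoint qubits. A generalized Toffoli gate negates its target when all its controls are 1. NOT and C-NOT are the cases of no control and one control.

Logarithms are to base 2, $|v|$ is the length of a register $v$, and $u^A=\prod_{i\in A}u_i$. We write $[P]$ for the truth value of $P$, and $a\xor b$ for adding $b$ to $a$ modulo 2. Throughout, $n$ is large, and ``almost all'' means all but a fraction $o(1)$ of the functions.

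Fix $k\ge1$ and a finite set $\mathcal G$ of gates on at most $k+1$ qubits. We assume that $\mathcal G$ contains the generalized Toffoli gate with $k$ controls, and that NOT, C-NOT and the ordinary Toffoli gate can be composed exactly from $\mathcal G$ on their own qubits. Examples are $\{H,T,\text{C-NOT}\}$ with $k=1$, and $\{\text{NOT},\text{C-NOT},\text{Toffoli}\}$ with $k=2$. If $m=0$ and $f$ has an odd number of ones, then $\det U_f=-1$ and neither example can produce $U_f$ \cite{Shende,Giles}. In this case only, a circuit over $\mathcal G$ may end with one gate with $n$ controls.

\begin{theorem}\label{t1}
Let $c=1/(k+9)$, $0\le m\le2^{cn}$ and $\delta=\log\log w/\log w$. Every $f$ has one circuit over $\mathcal G$ with both
\begin{equation}
\text{size }(1+O(\delta))\frac{2^n}{k\log w}
\qquad\text{and}\qquad
\text{depth }(1+O(\delta))\frac{k+1}{k}\,\frac{2^n}{w\log w}.
\label{main}
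\end{equation}
Almost all $f$ require this size and this depth, up to a factor $1-O(\delta)$.
\end{theorem}

\begin{theorem}\label{t2}
For every $m$, every $f$ has one circuit over $\mathcal G$ of size $O(2^n/\log\min\{w,2^n\})$ and depth $O(n+2^n/(w\log w))$.
\end{theorem}
Nie and Zi \cite{NieZi} proved that almost all $f$ require size and depth of these orders over any finite gate set, so Theorem~\ref{t2} is optimal. In particular, depth $O(n)$ is reached with $2^n/n^2$ ancillas, where their construction uses of order $2^n/n$.

For circuits of generalized Toffoli gates with any number of controls we use three costs. Cost 0 counts all gates. Cost 1 does not count NOT gates, so a gate with controls of mixed polarity is one unit. Cost 2 counts neither NOT nor C-NOT gates, so the gates made by Rule II are also one unit.

\begin{theorem}\label{t3}
Let $m=0$, and put $\theta_0=n$, $\theta_1=n\log3$ and $\theta_2=n^2/4$. For $i=0,1,2$, every $f$ has a circuit whose cost $i$ is at most $(1+O(n^{-1}\log^3n))\,2^n/\theta_i$. Almost all $f$ require $(1-O(n^{-1}\log n))\,2^n/\theta_i$.
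\end{theorem}

The lower bounds follow by counting circuits \cite{Shannon}, since there are $2^{2^n}$ functions. The possible extra gate at most doubles the count.

For the size in Theorem~\ref{t1}, move every gate to the earliest possible layer. Each gate outside the first layer then touches a qubit used in the preceding layer. Mark one such qubit for each gate, and any one qubit for a gate of the first layer. The marks of the first layer are described by $w$ bits. After a layer of $s$ gates, the next marks are described by $(k+1)s$ bits, and an empty set of marks ends the circuit. A gate with a given mark is described by $k\log w+O(1)$ bits. A circuit of size $S$ thus has a description of $w+S(k\log w+O(1))$ bits, which gives the bound because $w=o(2^n/n)$.

For the depth, describe a layer by the lowest qubit and the type of each gate, in $O(w)$ bits, and then list the other qubits of the gates. There are at most $kw/(k+1)$ of these, so a layer takes $\frac{k}{k+1}w(\log w+O(1))$ bits. These two counts hold for every finite set of gates on $k+1$ qubits. Hence no finite set of two-qubit gates improves on the constants for $\{H,T,\text{C-NOT}\}$.

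For Theorem~\ref{t3}, move the free gates to the end of the circuit, where they form one of $2^{O(n^2)}$ affine maps. Each counted gate is conjugated in the process. For costs 0 and 1 it is one of at most $(n+1)2^n$ and $(n+1)3^n$ gates. For cost 2 it adds a fixed vector on an affine subspace of $\mathbb F_2^{n+1}$, which leaves $2^{n^2/4+O(n)}$ possibilities. The stated bounds follow.

\section{Rules of Construction}
We use two standard facts. A gate with $r$ controls is a product of $O(r)$ Toffoli gates if one more qubit, in any state, is available \cite{Barenco}. A tree of C-NOT gates adds one bit to $r$ qubits, or the parity of $r$ qubits to one, in size $O(r)$ and depth $O(\log r)$ without ancillas (see, e.g., Ref.~\cite{NieZi}).

First, the input register can serve as work space. Consider a circuit of generalized Toffoli gates on an address register $v$, a scratch register $z$, and $y$. Its \emph{output gates} are those with target $y$. We call the circuit a \emph{block} if $y$ is never a control and the gates other than the output gates multiply to the identity. A block changes nothing except $y$, whatever $z$ holds. It \emph{computes} $g$ if it adds $g(v)$ to $y$ whenever $z=0$.

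\medskip\noindent\textbf{Rule IV.} \emph{Let $J=\lceil3\log w\rceil$, $|v|+J\le n$ and $|z|\le w-1-|v|-J$. Suppose that every $g$ is computed by a block. Then $U_f$ is a product of fewer than $2^{n-|v|}$ modified blocks and at most $2^{n-J}$ generalized Toffoli gates. The modification gives each output gate at most $J$ more controls, and surrounds the block by $O(n)$ NOT gates and two generalized Toffoli gates.}\medskip

Let $v$ be the last $|v|$ input bits. There are $J$ stages. In stage $j$, put $p=(x_{j+1},\dots,x_{n-|v|})$ and take $z$ from $p$ and the ancillas. For each value $p_0$ of $p$, do the following.
\begin{enumerate}
\item Apply $x_j\xor[p=p_0]$, and then $p\xor p_0$.
\item Run a block for some function $g$, with the first $j$ input qubits as extra controls of its output gates.
\item Undo step 1.
\end{enumerate}
These steps add a function of $x$ to $y$ and change nothing else. The function vanishes unless $x_1=\dots=x_{j-1}=1$. On
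\begin{equation}
R_j=\{x: x_1=\dots=x_{j-1}=1,\ x_j=0\},
\end{equation}
the $j$th qubit holds $[p=p_0]$ during step 2, and $z=0$ when this value is 1. So the function added on $R_j$ is $[p=p_0]\,g(v)$.

Stage $j$ can therefore correct the circuit on all of $R_j$ without disturbing $R_1,\dots,R_{j-1}$. It uses $2^{n-|v|-j}$ blocks. After $J$ stages the error is confined to $x_1=\dots=x_J=1$. It is then a sum of at most $2^{n-J}$ monomials, each of which is one gate. This proves Rule IV.

Inputs that are known to be zero when a flag is set are the conditionally clean ancillas of Refs.~\cite{NieZiSun,Khattar}, and Nie and Zi \cite{NieZi} use them for this problem. They keep the flag in an ancilla and compute each piece of $f$ into work space, which must then be cleared. In Rule IV the flag is itself an input bit, and no block is run twice.

Second, almost every qubit can carry a useful gate in almost every layer.

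\medskip\noindent\textbf{Rule V.} \emph{Let $m\le2^{cn}$. There are registers $v$ and $z$ satisfying the hypotheses of Rule IV such that every $g$ has a block which, once modified and written over $\mathcal G$, obeys Eq.~(\ref{main}) with $2^{|v|}$ in place of $2^n$.}\medskip

The construction uses tables of all functions on small sets, as in Lupanov's method \cite{Lupanov}. Such tables were run in parallel for C-NOT circuits in Ref.~\cite{Jiang}, and Ref.~\cite{Low} reads out borrowed qubits before and after changing them, as we do below.

\emph{Registers.} Put $L=\log w$. Let $D$ be a power of two with $L^4\le D<2L^4$. Choose $\ell$ so that $M=D^22^\ell$ lies in $(w/2L,\,w/L]$. Then $\ell=L-O(\log L)$. Put $K=kD\ell$ and $v=(u,r,q)$, with
\begin{equation}
|u|=\lceil(k+3)L\rceil,\qquad |r|=\log M,\qquad |q|=\lceil\log(KL)\rceil .
\end{equation}
Then $|v|\le(k+5)L$, and $|v|+J\le n$ by the choice of $c$.

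Cut the values of $q$ into \emph{windows} of $K$ points, filling up the last one with dummy points. There are at most $(1+1/L)2^{|q|}/K$ windows. Cut each window into $D$ \emph{bands}, and each band into $k$ \emph{cells} of $\ell$ points.

The $w-O(L)$ scratch qubits are divided into $G$ units. A unit has $M$ sum qubits $s_B$, one for each monomial $r^B$, arranged in $D$ groups of $D2^\ell$. It also has table qubits, namely $\lceil(1+1/L)D\rceil$ copies for each cell of the current window and each of the $2^\ell$ functions $\alpha$ supported on that cell. A unit has $(k+1)M(1+O(1/L))$ qubits in all, so we can take
\begin{equation}
G=\Theta(L),\qquad GM=(1-O(1/L))\,\frac{w}{k+1}.
\label{GM}
\end{equation}

\emph{Tables.} The windows are treated in turn. At the start of a window we add $1\oplus\alpha(q)$ to each table qubit, and at its end we undo this. That takes $wL^{O(1)}$ gates. For functions $\alpha_1,\dots,\alpha_k$ on the $k$ disjoint cells of a band,
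\begin{equation}
(1\oplus\alpha_1)\cdots(1\oplus\alpha_k)=1\oplus\alpha_1\oplus\dots\oplus\alpha_k .
\end{equation}
As $D$ is even, any function supported on the window can be added to a sum qubit by $D$ gates with $k$ controls, one for each band. We call these the \emph{work gates}.

\emph{Balancing.} Choose independent uniformly random functions $\mu_B(q)$, defined also on the dummy points, and expand
\begin{equation}
g(v)\oplus[u=0]\bigoplus_Br^B\mu_B(q)=\bigoplus_{A,B}u^Ar^Bg_{A,B}(q).
\label{expand}
\end{equation}
Since $[u=0]=\bigoplus_Au^A$, each $g_{A,B}$ is a fixed function plus $\mu_B$. Fix $A$, a group, a cell and a function $\alpha$ on it. The number of $B$ in the group for which $g_{A,B}$ equals $\alpha$ on the cell is binomial with mean $D$. By the Chernoff bound it exceeds $(1+1/L)D$ with probability at most $e^{-L^2/3}$. There are only $w^{O(1)}$ such events, so we can fix $\mu$ so that none occurs. The term added in Eq.~(\ref{expand}) is removed by at most $2^{|r|+|q|}=wL^{O(1)}$ minterm gates.

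\emph{Batches.} A batch treats up to $G$ monomials $u^A$, one in each unit. It adds $g_{A,B}(q)$, restricted to the window, to every $s_B$ in $D$ layers. In layer $i$, the qubits of group $j$ receive their work gates for band $i+j \bmod D$. Different groups use different bands, and by the choice of $\mu$ there are enough copies within a group. The gates of each layer are therefore disjoint.

Before and after these $D$ layers, each unit performs the readout
\begin{equation}
y\xor u^A\bigoplus_Br^Bs_B .
\label{read}
\end{equation}
The earlier contents of the $s_B$ cancel between the two readouts. So all batches of all windows together add the right side of Eq.~(\ref{expand}) to $y$.

To carry out Eq.~(\ref{read}), apply $s_B\xor r_is_{B\cup\{i\}}$ for all $B\subseteq\{i+1,\dots,|r|\}$, for $i=1,\dots,|r|$ in turn. This leaves $\bigoplus_Br^Bs_B$ in $s_\emptyset$. Apply one output gate controlled by $u^A$ and $s_\emptyset$, and undo the preceding steps. The gates of step $i$ share only the control $r_i$. Assign a different table qubit $d$ to each, apply them with $d$ in place of $r_i$, apply $d\xor r_i$ to all these $d$, and repeat both operations once. This has the required effect in depth $O(L)$. The output gate has $O(L)$ controls, including those from Rule IV. The readouts of all $G$ units, one after another, thus have depth $O(L^3)=O(D/L)$.

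\emph{Clearing.} The work gates of a window have table qubits as controls and sum qubits as targets. They commute and square to the identity, so their product equals a product of at most $w^{k+1}$ of them. We apply these once more before undoing the tables. Then the gates other than the output gates multiply to the identity, and the circuit is a block.

\emph{Count.} A window has $\lceil2^{|u|}/G\rceil$ batches. The number of work layers in the block is therefore
\begin{equation}
(1+O(1/L))\,\frac{2^{|q|}}{kD\ell}\,\frac{2^{|u|}}{G}\,D=(1+O(1/L))\,\frac{2^{|v|}}{k\ell\,GM},
\end{equation}
and each has at most $GM$ gates. A window has at least $w^{k+3}$ work layers, while its tables and clearing take $O(w^{k+1})$ gates. The removal of $\mu$ and the gates surrounding the block take $wL^{O(1)}$. Together with the readouts, all these parts add a fraction $O(1/L)$ to the number of layers, and each added layer has at most $w=O(GM)$ gates. With Eq.~(\ref{GM}) and $\ell=(1-O(\delta))L$, this proves Rule V.

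Rules IV and V give Theorem~\ref{t1}. The final monomials of Rule IV take $O(n2^{n-J})=O(2^n/w^2)$ gates, which is negligible in size and in depth. The only gate that can lack a spare qubit for its decomposition is the one for $x_1\cdots x_n$ when $m=0$. All other gates are even permutations, so this gate occurs exactly when $f$ has an odd number of ones.

For Theorem~\ref{t2} it remains to treat $m>2^{cn}$, where $\log w=\Omega(n)$. We may assume $m\le2^n/n^2$ by leaving further ancillas unused. Write $x=(u,r,q)$ with $|q|=\lceil2\log n\rceil$, and with $M=2^{|r|}$ a sufficiently small constant fraction of $m$. Expand $f=\bigoplus u^Ar^Bf_{A,B}(q)$. Cut the values of $q$ into $D=\Theta(n)$ cells of at most $\ell=\lfloor cn/2\rfloor$ points.

We first compute two tables. One holds all monomials $r^B$: make $2^{i-1}$ copies of $r_i$, and double the list of monomials with one layer of Toffoli gates for each $i$. The other holds $\alpha(q)$ for every function $\alpha$ supported on one cell: give each pair of an entry and a point of its cell a private copy of $q$, compute the minterms in parallel, and add them. Both tables take depth $O(n)$, and $O(M)$ gates and ancillas, since $2^\ell n^{O(1)}=o(M)$.

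Now treat each $A$ in turn. To obtain $f_{A,B}(q)$, an ancilla $s_B$ needs one entry from each cell. Make $\lceil b/D\rceil$ copies of an entry that is needed $b$ times. There are at most $M+D2^\ell\le2M$ copies, and each has to serve at most $D$ of the $s_B$. The required C-NOT gates form a bipartite graph of maximum degree $D$, so by K\H{o}nig's edge-coloring theorem they fit in $D$ layers. Compute the products $r^Bs_B$ in parallel and then their parity, add the parity times $u^A$ to $y$, and undo the computation. This takes depth $O(n)$ and size $O(nM)$. There are $O(2^n/(Mn^2))$ sets $A$, and the tables are undone at the end. The total depth is $O(2^n/(mn))$ and the total size is $O(2^n/n)$, as claimed.

\section{Circuits of Generalized Toffoli Gates}
For Theorem~\ref{t3}, each gate has to settle about $\theta_i$ bits of the truth table. A gate with mixed controls cannot take all patterns on $\theta_1$ prescribed points. We therefore scramble the inputs and choose each gate greedily, so that it lowers the \emph{entropy} of the remaining error by about $\theta_i$ bits. The step follows the successive refinement of a binary source \cite{Equitz}, and a similar greedy encoder is used for Gaussian sources in Ref.~\cite{Venkataramanan}.

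\medskip\noindent\textbf{Rule VI.} \emph{Let $m=0$ and $i\in\{0,1,2\}$. There are registers satisfying the hypotheses of Rule IV, with $|v|\ge n/3$, such that every $g$ has a block whose cost $i$ is at most $(1+O(n^{-1}\log^3n))\,2^{|v|}/\theta_i$.}\medskip

Theorem~\ref{t3} follows at once, since extra controls cost nothing and the other gates of Rule IV number $O(2^n/n^3)$. We now prove Rule VI, with the symbols for parameters defined afresh.

\emph{Registers.} Let $v=(u,r,q)$ with $|u|=\lceil\log^3n\rceil$ and $|r|=\lceil8\log n\rceil$. The scratch consists of a register $z$ and one more qubit $z_*$. The lengths of $q$ and $z$, and a family $\mathcal F$ of sets of pairs $(q,z)$, are as follows.
\begin{center}
\begin{tabular}{c|c|c|l|c|c}
cost & $|q|$ & $|z|$ & a set $F\in\mathcal F$ is defined by & $d$ & $|\mathcal F|$\\ \hline
0 & $2N$ & $2N$ & $N$ positive literals of $q$ and $N$ of $z$ & $N$ & $2^{4N}/N^{O(1)}$\\
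1 & $6N$ & $3N$ & $4N$ literals of $q$ and $2N$ of $z$, of any polarity & $2N$ & $3^{9N}/N^{O(1)}$\\
2 & $N$ & $N$ & $z=Vq$ for a binary matrix $V$ & $N$ & $2^{N^2}$
\end{tabular}
\end{center}
We take $N$ as large as Rule IV allows, so $|q|+|z|=n-O(\log^3n)$. In each case an output gate conditioned on $(q,z)\in F$ has cost 1. Exactly $2^d$ values of $q$ have a nonempty fiber $F(q)=\{z:(q,z)\in F\}$, and each such fiber has density $2^{-d}$.

Call $F$ and $F'$ close if $|F\cap F'|>n^{-16}|F|$. For costs 0 and 1, a close $F'$ arises from $F$ by exchanging fewer than $16\log n$ literals, in one of $n^{O(\log n)}$ ways. For cost 2, closeness means that $V\oplus V'$ has rank below $16\log n$, which leaves $2^{O(n\log n)}$ choices. Replace $\mathcal F$ by a maximal subfamily without close pairs. Then
\begin{equation}
\theta:=\log|\mathcal F|-21\log n=(1-O(n^{-1}\log^3n))\,\theta_i .
\end{equation}

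\emph{Scramblers.} Let $\Omega$ be the set of pairs $\omega=(r,q)$, and put $K=|\Omega|$. A scrambler consists of an affine bijection $\varphi$ of $\Omega$ and a polynomial map $h:\Omega\to\{0,1\}^{|z|}$ of degree at most $\lceil9\log n\rceil$. To load it with a threshold $t\le2^{|r|}$, replace $\omega$ by $\varphi(\omega)=(r',q')$ and apply $z\xor h(r',q')$ and $z_*\xor[r'<t]$, reading $r'$ as an integer. This takes $n^{O(\log n)}$ gates. If the scratch was zero, one output gate controlled by $u^A$, $z_*$ and $F$ now adds $u^A[\omega\in X_F]$ to $y$, where
\begin{equation}
X_F=\{\omega:\ r'<t,\ h(r',q')\in F(q')\}.
\end{equation}

Let $Z\subseteq\Omega$ have density $\rho$ with $n^{-3}\le\rho\le\frac12-n^{-3}$. Put
\begin{equation}
\Lambda=\log\frac{1-\rho}{\rho},\qquad
t=\Big\lfloor\frac{\theta}{(1-2\rho)\Lambda}\Big\rfloor,\qquad
a_1=\lfloor(1-\rho)t\rfloor,\qquad a_0=\lfloor\rho t\rfloor .
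\end{equation}
Since $1-2\rho\le\Lambda\le3\log n$, we have $t\le n^8$ and $t\to\infty$, and
\begin{equation}
\theta-6\log n\le(a_1-a_0)\Lambda\le\theta+3\log n .
\label{gain}
\end{equation}

\medskip\noindent\textbf{Lemma.} \emph{For a uniformly random scrambler, with probability at least $1/2$ there is an $F\in\mathcal F$ such that $X_F$ has exactly $a_1$ points in $Z$ and $a_0$ points outside $Z$.}\medskip

\emph{Proof.} The set $S_F=\{\omega:r'<t,\ F(q')\ne\emptyset\}$ is the preimage under $\varphi$ of a fixed set of $t2^d$ points. A random affine bijection maps two distinct points to a uniformly random pair of distinct points. Hence $|S_F\cap Z|$ has mean $\rho t2^d$ and variance at most $t2^d$. By Chebyshev's inequality it is within $(t2^d)^{2/3}$ of its mean, except with probability $2^{-d/3}$. By Markov's inequality, with probability $1-o(1)$ this holds for at least half of the $F$. Fix such a $\varphi$ and consider only these $F$.

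Each point of $S_F$ lies in $X_F$ with probability $2^{-d}$. The expected numbers of points of $X_F$ inside and outside $Z$ are therefore $\lambda_1=\rho t$ and $\lambda_0=(1-\rho)t$, up to factors $1\pm2^{-\Omega(n)}$. These factors remain $1+o(1)$ when raised to powers $O(t)$.

The values of $h$ at any $n^9$ points are independent and uniform, because the dual of the Reed--Muller code of order $j$ has minimum distance $2^{j+1}$ \cite{MacWilliams}. Take $F$ and $F'$, possibly equal, and let $\nu=t|F\cap F'|/|F|$, the expected size of $X_F\cap X_{F'}$. For sets $X$ and $X'$ of at most $t$ points each, we claim that
\begin{equation}
\Pr[X_F=X,\ X_{F'}=X']=(1+o(1))\,e^{-2t+\nu}\prod_{\omega\in X\cup X'}\pi(\omega),
\label{pattern}
\end{equation}
where $\pi(\omega)$ is the probability that $\omega$ has its prescribed membership in $X_F$ and $X_{F'}$.

To see this, condition on the memberships of the points of $X\cup X'$. For the other points, the events $\omega\in X_F\cup X_{F'}$ are still $15t$-wise independent. Their probabilities are at most $2^{1-d}$ and sum to $2t-\nu-o(1)$. If they were fully independent, none would occur with probability $(1+o(1))e^{-2t+\nu}$. By the Bonferroni inequalities, this value and the true one both lie between the inclusion--exclusion sums of orders $15t-1$ and $15t$. These sums differ by at most $(2t)^{15t}/(15t)!\le e^{-15t}$, which proves Eq.~(\ref{pattern}).

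Let $E_F$ be the event that $F$ has the required property. Summing Eq.~(\ref{pattern}) with $F=F'$ gives $\Pr[E_F]=(1+o(1))P$, where
\begin{equation}
P=e^{-t}\frac{\lambda_1^{a_1}\lambda_0^{a_0}}{a_1!\,a_0!}
=2^{-(a_1-a_0)\Lambda}\Big(e^{-\lambda_0}\frac{\lambda_0^{a_1}}{a_1!}\Big)\Big(e^{-\lambda_1}\frac{\lambda_1^{a_0}}{a_0!}\Big).
\end{equation}
Each bracket is the largest value of a Poisson distribution with mean at most $t$. It is at least $1/(6t)$, since half of the mass lies on $0,\dots,2t$. By Eq.~(\ref{gain}), $|\mathcal F|P\ge n^2/36$.

For $F\ne F'$ we have $\nu\le n^{-8}$. Sum Eq.~(\ref{pattern}) according to the numbers $j_1$ and $j_0$ of common points inside and outside $Z$. Using $a_\beta/\lambda_\beta\le n^3$, we obtain
\begin{align}
\Pr[E_F\cap E_{F'}]&\le(1+o(1))\,e^{-2t+\nu}\prod_{\beta=0,1}\ \sum_{j_\beta\le a_\beta}\frac{\nu^{j_\beta}}{j_\beta!}\bigg(\frac{\lambda_\beta^{a_\beta-j_\beta}}{(a_\beta-j_\beta)!}\bigg)^2\nonumber\\
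&\le(1+o(1))\,P^2e^{\nu(1+2n^6)}=(1+o(1))\,P^2 .
\end{align}
The number of events $E_F$ that occur thus has a mean tending to infinity and a variance that is $o(1)$ times the squared mean. By Chebyshev's inequality it is positive with probability $1-o(1)$. \hfill$\square$

\medskip
\emph{The block.} Expand $g=\bigoplus_Au^Ag_A(\omega)$. For each $A$, let $Z_A$ be the set of $\omega$ at which the coefficient of $u^A$ computed so far is wrong. If $|Z_A|>K/2$, complement it by one gate controlled by $u^A$. Then remove at most $\lceil K/n^3\rceil$ points, by one minterm gate each, so that its density is at most $\frac12-n^{-3}$.

Now let $W$ run downward through the integers from $(\frac12-n^{-3})K$ to $K/n^3$. All $A$ with $|Z_A|=W$ share the same $t$, $a_1$ and $a_0$. By the Lemma and averaging, some scrambler serves at least half of them. Load it, apply one output gate for each $A$ that it serves, and unload it. Each of these $Z_A$ shrinks by $a_1-a_0>0$ points. After at most $|u|+1$ scramblers no set of size $W$ is left. At the end, remove the remaining points by minterm gates.

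Let $H_2$ be the binary entropy function. It is concave and $H_2'(\rho)=\Lambda$. So each greedy gate lowers $KH_2(|Z_A|/K)$ by at least $(a_1-a_0)\Lambda\ge\theta-6\log n$. This quantity lies between 0 and $K$, so each $A$ receives at most $K/(\theta-6\log n)$ greedy gates. It also receives $O(K/n^3)$ other gates, each of cost $O(n^2/\theta)$. The cost of the block is therefore at most
\begin{equation}
\frac{2^{|u|}K}{\theta}\Big(1+O\Big(\frac{\log n}{n}\Big)\Big)+Kn^{O(\log n)},
\end{equation}
where the last term pays for all scramblers. It is negligible because $2^{|u|}\ge n^{\log^2n}$. Since $2^{|u|}K=2^{|v|}$, Rule VI is proved.

\section{Karnaugh Maps}
We return to the circuits obtained from Rules I and III. They correspond to choices of groups on a K-map that cover each 1 an odd number of times and each 0 an even number of times. Equivalently, $f$ is written as an exclusive-or sum of products of literals. Let $E(n)$ be the number of products needed in the worst case.

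\begin{theorem}\label{t4}
$\displaystyle \frac{1-o(1)}{\log(3/2)}\,\frac{2^n}{n}\le E(n)\le(2+o(1))\,\frac{2^n}{n}$.
\end{theorem}

The lower bound is the usual count: there are at most $(e3^n/S)^S$ sets of at most $S$ products, and the bound applies to almost all $f$. Its constant is $1.709\ldots$, while Theorem~\ref{t3} gives $0.630\ldots$ for cost 1. For almost all functions, our circuits thus beat the best circuit obtainable from Rules I and III by a factor of about $2.7$, on the same qubits.

For the upper bound we start from an idea of Kirichenko \cite{Kirichenko}: the polarities in a product control the coefficients one degree below its leading monomial. His construction needs a family of sets such that every set lies one element below a member. Such a family has at least $(2-o(1))2^n/n$ members. To our knowledge none attains this bound; see Refs.~\cite{Cooper,Gao} for the known constructions. We avoid the covering problem by treating many functions at once.

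We first show that for any $R\le n/3$ functions of $n$ variables there is a list of
\begin{equation}
(2+o(1))\,(R+\log^3n)\,\frac{2^n}{n}
\label{multi}
\end{equation}
products such that each function is a sum of some of them. By adding zero functions we may assume $R\ge\log^3n$. Regard the functions as one function $g$ with values in $\mathbb F_2^R$, and put $\epsilon=(\log n)^{-1/2}$. Select each $A\subseteq\{1,\dots,n\}$ independently with probability $2(1+3\epsilon)R/n$, and give it a uniformly random vector $\gamma_A\in\mathbb F_2^R$.

Call $B$ deficient if the vectors of the selected sets $B\cup\{i\}$, $i\notin B$, do not span $\mathbb F_2^R$. All but a fraction $e^{-\Omega(\epsilon^2n)}$ of the $B$ omit at least $(1-\epsilon)n/2$ elements. Such a $B$ has at least $(1+\epsilon)R$ selected sets directly above it, except with probability $e^{-\Omega(\epsilon^2R)}$. That many random vectors fail to span with probability at most $2^{-\epsilon R}$. So there is a choice in which the selected and the deficient sets together number at most $(2+o(1))R2^n/n$. We seek a representation
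\begin{equation}
g=\bigoplus_{A\text{ selected}}\gamma_A\prod_{i\in A}(x_i\oplus\sigma_{A,i})\ \oplus\bigoplus_{B\text{ deficient}}\gamma'_B\,x^B .
\end{equation}
In the first sum, the coefficient of $x^B$ is $\bigoplus_i\sigma_{B\cup\{i\},i}\,\gamma_{B\cup\{i\}}$, plus a constant, plus terms that involve only the $\sigma_{A,i}$ with $|A|\ge|B|+2$. Assign the unknown $\sigma_{A,i}$ to the set $A\setminus\{i\}$, and treat the $B$ in order of decreasing size. If $B$ is not deficient, its unknowns can give the coefficient any value. If it is deficient, $\gamma'_B$ can. This proves Eq.~(\ref{multi}).

Now split the variables of $f$ into $b=\lfloor\sqrt n\rfloor$ variables $\xi$ and $n-b$ others, and write $f=\bigoplus_C\xi^Cf_C$. Choose some of the sets $C$ as centers, so that every other set is a center with one element removed. Taking each set with probability $(4\ln b)/b$, and adding the sets left uncovered, shows that $O(2^bb^{-1}\log b)$ centers suffice. Assign each other set to one center directly above it.

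Treat the centers $C$ in order of decreasing size. Let $C\setminus\{j\}$, $j\in I$, be the sets assigned to $C$. By Eq.~(\ref{multi}) there are products $P_l$ in the other variables, and bits $\sigma_{l,j}$, such that $\bigoplus_l\sigma_{l,j}P_l$ is the present error in the coefficient of $\xi^{C\setminus\{j\}}$, for each $j\in I$. Add the products
\begin{equation}
P_l\;\xi^{C\setminus I}\prod_{j\in I}(\xi_j\oplus\sigma_{l,j}).
\end{equation}
They correct these coefficients. Otherwise they change only the coefficients of $\xi^C$ and of sets of size at most $|C|-2$, none of which has been treated yet. Then correct the coefficient of $\xi^C$ by products divisible by $\xi^C$, using Eq.~(\ref{multi}) with $R=1$. The total number of products is at most
\begin{equation}
(2+o(1))\Big(2^b+O\Big(\frac{2^b\log^4n}{b}\Big)\Big)\frac{2^{n-b}}{n-b}=(2+o(1))\frac{2^n}{n},
\end{equation}
which proves Theorem~\ref{t4}.

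\section{The \lowercase{$f$}-Controlled-Phase-Shift Gate}
The same bounds hold for the gate $\ket x\mapsto(-1)^{f(x)}\ket x$, which has no qubit $y$. In all our circuits, before gates with many controls are decomposed, $y$ occurs only as a target. As in Ref.~\cite{Lee}, replace each output gate by the gate that changes the sign when its controls are satisfied. The signs multiply to $(-1)^{f(x)}$.

Each such phase gate is a generalized Toffoli gate between two Hadamard gates. Theorems~\ref{t1} and \ref{t2} therefore carry over whenever $H$ can be composed from $\mathcal G$. The exceptional gate for $m=0$ becomes the sign change at $x=1\cdots1$. Theorems~\ref{t3} and \ref{t4} carry over when a phase gate is counted as one gate. The counting arguments are the same, since a phase gate conjugated by free gates is specified by a subcube or an affine subspace.

\section{Conclusion}
The method of Ref.~\cite{Lee} leaves the input register almost untouched while the function is evaluated. The gain here comes from using that register as work space. This meets the counting bound, constant included, for elementary gates and for three costs of generalized Toffoli gates. The order of the depth is now known for every number of ancillas.

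The results are asymptotic, and they are not meant to replace a K-map for functions of a few bits. The proof of Rule VI shows that good gates exist, but gives no fast way to find them. We have also assumed that any qubits may interact. The leading constants remain open for a restricted coupling graph and for $m>2^{cn}$, and the constant of $E(n)$ is located only between $1.709\ldots$ and $2$.

\end{document}
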